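\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\BR}{\mathbb R}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\BS}{\mathbb S}
\newcommand{\BH}{\mathbb H}
\newcommand{\CF}{\mathcal F}
\newcommand{\CG}{\mathcal G}
\newcommand{\CN}{\mathcal N}
\newcommand{\CB}{\mathcal B}
\newcommand{\D}{\partial}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\inte}{int}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Smooth minimal foliations with all open surfaces as leaves]{Smooth minimal foliations of 3-manifolds with all open surfaces as leaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

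\begin{abstract}
We prove that every fibration of a closed 3-manifold by orientable surfaces of genus at least two is a $C^\infty$-limit of smooth foliations in which all leaves are dense and every open orientable surface occurs as a leaf. The analogous statement is false for real-analytic foliations. If the leaves are not required to be dense, then such a smooth foliation exists on every closed 3-manifold.
\end{abstract}

\maketitle

\section{Introduction}

The aim of this paper is to construct a smooth foliation of a closed 3-manifold whose leaves are all dense and realise all open surfaces at once. By an {\em open surface} we mean a connected non-compact surface without boundary. Unless we say otherwise, foliations have codimension one and are of class $C^\infty$, and two of them are close when their tangent plane fields are $C^\infty$-close. A foliation is {\em minimal} if each of its leaves is dense.

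Sondow \cite{Sondow} asked which open manifolds are leaves of foliations of compact manifolds. For surfaces, Cantwell and Conlon \cite{CC87} proved that each open orientable surface is a leaf of some smooth foliation of any given closed 3-manifold. The problem changes when one asks for minimality, because recurrence then constrains the leaves. By theorems of Ghys \cite{Ghys} and of Cantwell and Conlon \cite{CC98}, the generic leaf of a minimal foliation by orientable surfaces is one of only six surfaces. It remains to understand which surfaces can occur among the other leaves, and which ones can occur together.

For abstract laminations there is no restriction: Blanc \cite{Blanc} and Alvarez, Brum, Mart\'inez and Potrie \cite{ABMP} built minimal laminations containing all open orientable surfaces. For 3-manifolds, the strongest result we know of is due to Gusm\~ao and Meni\~no Cot\'on \cite{GM}. They realise any countable family of open orientable surfaces in a minimal foliation, but their foliations come from actions by homeomorphisms of the circle and are not transversely $C^2$-smoothable. As far as we know, two questions have remained open. Is every open surface a leaf of a {\em smooth} minimal foliation of a closed 3-manifold? And can the uncountably many open surfaces coexist in one minimal foliation of a closed 3-manifold, of whatever regularity? We answer both of them positively.

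\begin{thm}\label{main}
Let $M$ be a closed 3-manifold which fibres over the circle, with fibre a connected orientable surface of genus at least $2$. Arbitrarily $C^\infty$-close to the fibration there is a minimal $C^\infty$ foliation such that every open orientable surface is diffeomorphic to one of its leaves.
\end{thm}

The regularity in Theorem \ref{main} cannot be improved to real-analytic. Indeed, the leaves of a minimal foliation are $\pi_1$-injective by Novikov's theorem \cite{Novikov}, and a loop with trivial holonomy can be pushed into any leaf. Hence, if one leaf is a plane then so are all leaves without holonomy. In a transversely analytic foliation only countably many leaves have holonomy, so that only countably many surfaces could appear.

By \cite{Agol}, Theorem \ref{main} applies to a finite cover of every closed hyperbolic 3-manifold. It also applies to $\Sigma\times\BS^1$. There, a foliation close to the horizontal one is the suspension of an action on the circle, and the leaves are the covers of $\Sigma$ given by the stabilisers of points. We get:

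\begin{cor}\label{cor-circle}
Let $\Sigma=\BH^2/\Gamma$ be a closed orientable hyperbolic surface. Arbitrarily close to the trivial homomorphism there is a minimal action $\Gamma\to\Diff^\infty_+(\BS^1)$ such that every open orientable surface is diffeomorphic to $\BH^2/\Stab(x)$ for some $x\in\BS^1$.\qed
\end{cor}

The fibration serves only to get the construction started. What we really use is a {\em handle}, that is, a compact orientable surface of genus one with connected boundary, which lies in a leaf and has trivial holonomy.

\begin{thm}\label{general}
Let $\CF$ be a minimal foliation of a closed Riemannian 3-manifold, and suppose that some leaf contains a handle with trivial holonomy. Arbitrarily close to $\CF$ there is a minimal foliation $\CF_\infty$ with the following properties:
\begin{enumerate}
\item Every open orientable surface is diffeomorphic to a leaf of $\CF_\infty$. If some leaf of $\CF$ contains a M\"obius band with trivial holonomy, then so is every open non-orientable surface.
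\item With respect to any harmonic measure of $\CF_\infty$, almost every leaf contains a handle.
\end{enumerate}
\end{thm}

For an example with a M\"obius band, let $\Sigma$ be the connected sum of two tori and a projective plane, and foliate $\Sigma\times\BS^1$ by $dt=\omega$, where $\omega$ is a closed 1-form supported in the first handle and with dense group of periods. So there is a smooth minimal foliation which contains all open surfaces, orientable or not. As for (2), recall that the leaves without holonomy form a residual set \cite{EMT}, and that for $\CF_\infty$ they are planes. Thus the leaf which is generic in the topological sense of \cite{CC98} is different from the one which is generic in the measurable sense of \cite{Ghys}, and almost every leaf has holonomy.

Many 3-manifolds, the sphere among them, have no minimal foliation. Our method still gives a simultaneous version of the theorem of Cantwell and Conlon:

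\begin{thm}\label{everywhere}
Every closed 3-manifold has a $C^\infty$ foliation such that every open orientable surface is diffeomorphic to one of its leaves.
\end{thm}

The proofs rest on an idea which Marquis and Souto \cite{MS} introduced to embed surface groups in $\Diff^\infty([0,1])$. If a trivially foliated product $L\times I$ is sheared along a non-separating closed curve of $L$, then its leaves become infinite cyclic covers of $L$. This happens however small the shear is. One can therefore run through an infinite tower of cyclic covers, on smaller and smaller intervals, and still obtain a $C^\infty$ limit. They also observed that two such covers suffice to open a separating loop which has genus on both sides.

Two things have to be changed for our purposes. First, the tower in \cite{MS} converges to the universal cover, while we have to keep a prescribed compact subsurface and remove only the topology around it. Second, a minimal foliation contains no saturated product $L\times I$. We shear instead near compact pieces of leaves without holonomy. This costs us all control on the rest of the leaf, but minimality gives back the one thing we need: a single handle without holonomy reappears in every end of every leaf. Minimality itself is restored after each step by one more shear, with irrational periods. The scheme of following a tree of compact surfaces, while passing to covers in which they have wide collars, is the one used with finite covers in \cite{ABMP}.
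\medskip

Section \ref{sec-unwind} contains the statement about covers of surfaces. In section \ref{sec-limit} we state the inductive step, Proposition \ref{prop-step}, and deduce from it the first part of Theorem \ref{general}. Section \ref{sec-shear} collects what we need about shears. The inductive step is proved in section \ref{sec-step}, and the proofs of the three theorems are completed in section \ref{sec-end}.

\section{Unwinding a surface around a compact piece}\label{sec-unwind}

From now on $P$ denotes one of two surfaces: a handle, if we only want orientable leaves, or the boundary connected sum of a handle and a M\"obius band, if we want all of them. The {\em complementary regions} of a compact subsurface $Z$ of an open surface $L$ are the finitely many components of $L\setminus\inte Z$. We say that $L$ is {\em rich} if every non-compact complementary region of every compact subsurface contains a copy of $P$. Such a region then contains infinitely many disjoint copies. Richness plays the role of the condition called ``genus all over the place'' in \cite{MS}.

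Let $K\subset L$ be a compact connected subsurface, and let $c\subset L\setminus K$ be a two-sided simple closed curve which does not separate $L$. Cutting $L$ along $c$ and gluing copies $(Y_k)_{k\in\BZ}$ of the result in a chain, we get the infinite cyclic cover $L'\to L$ {\em dual} to $c$. We choose a lift of $K$ to $L'$ and call it $K$ again. A {\em tower over $(L,K)$} is a finite composition $L^*\to L$ of such covers. At each stage the curve has to avoid the chosen copy of $K$, but it may cross the other lifts.

\begin{prop}\label{prop-unwind}
Let $L$ be a rich surface with a complete Riemannian metric, let $K\subset L$ be a compact connected subsurface each of whose complementary regions contains a handle, and let $R>0$. There is a tower $L^*\to L$ over $(L,K)$ such that:
\begin{enumerate}
\item $L^*$ is rich, and the complementary regions of $K$ in $L^*$ are non-compact.
\item For the lifted metric, the $R$-neighbourhood of $K$ in $L^*$ is contained in a compact subsurface $K^+$ obtained from $K$ by attaching an annulus to each boundary curve.
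\end{enumerate}
\end{prop}

The proof needs two lemmas.

\begin{lem}\label{lem-rich}
Let $L^*\to L$ be a tower over $(L,K)$. If $L$ is rich then so is $L^*$. If a boundary curve of $K$ is adjacent to a non-compact complementary region in $L$, then the same is true in $L^*$.
\end{lem}

\begin{proof}
For the second claim, lift a proper ray which starts on the boundary curve and is otherwise disjoint from $K$.

For the first, it is enough to treat one cover $p:L'\to L$, dual to $c$. Let $W$ be a non-compact complementary region of a compact subsurface $Z\subset L'$. Choose a compact subsurface $Z_0\subset L$ without compact complementary regions which contains $c\cup p(Z)$ in its interior. If $W$ meets some $Y_k$ disjoint from $Z$, then it contains $Y_k$. If not, then $W$ lies in finitely many of the $Y_k$. Since $p^{-1}(Z_0)$ meets each $Y_k$ in a compact set, in neither case is $W$ contained in $p^{-1}(Z_0)$. So $W$ meets, and hence contains, a homeomorphic lift of a complementary region of $Z_0$. This lift contains a copy of $P$.
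\end{proof}

A path with both endpoints in $K$ is {\em essential} if it cannot be homotoped into $K$ relative to its endpoints. A tower {\em opens} the path if its lift starting in $K$ does not end in $K$. The first half of the next proof is the two-curve argument from \cite[Section 2]{MS}.

\begin{lem}\label{lem-open}
Suppose that $L$ is rich and that all complementary regions of $K$ are non-compact. Every essential arc $\eta$ which is properly embedded in a complementary region $W$ is opened by some tower over $(L,K)$.
\end{lem}

\begin{proof}
Suppose first that, after cutting $W$ along $\eta$, every component is non-compact. We will not use that $\eta$ is essential in this case. By richness there are two disjoint handles in $\inte W\setminus\eta$ which are joined by an arc crossing $\eta$ exactly once. A regular neighbourhood $G\subset\inte W$ of the handles and the arc meets $\eta$ in a single arc $\sigma$, which cuts $G$ into two handles.

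We may identify $G$ with the double of a handle $H$ along an interval $\sigma\subset\D H$. Take two disjoint arcs in $H$, with endpoints in $\sigma$, which cut $H$ into a disc. Their endpoints alternate along $\sigma$. The doubles of these arcs are disjoint, two-sided, non-separating curves $c,c'\subset G$. The arc $\eta$ crosses them in the order $c,c',c,c'$, and the two crossings with $c$ have opposite signs because $\sigma$ separates $G$.

In the cover dual to $c$, the lift $\eta'$ of $\eta$ starting in $K$ therefore ends in $K$. The preimage of $c'$ consists of closed curves, one in each $Y_k$, and the two points at which $\eta'$ meets this preimage lie in different pieces $Y_k$. So some lift $c''$ of $c'$ crosses $\eta'$ exactly once. As $K$ is connected and disjoint from $c''$, the curve $c''$ is non-separating and the cover dual to it opens $\eta'$.

It remains to treat the case that $\eta$ cuts $W$ into a compact piece $W_1$ and a non-compact piece $W_2$. Since $\eta$ is essential, $W_1$ is not a disc. So it contains a properly embedded arc $\eta_0$ which does not separate it. We can choose $\eta_0$ disjoint from $\eta$, with endpoints in $\D K$, and starting next to the initial point of $\eta$. Then $\eta_0$ does not separate $W$, and by the first case it is opened by a tower $L'\to L$.

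If this tower opens $\eta$, we are done. Otherwise $\eta$ lifts to an embedded arc $\eta'$ with both ends in $K$. We claim that from each side of $\eta'$ one can go to infinity in $L'\setminus(K\cup\eta')$. On the side lying over $W_2$, lift a proper ray in $\inte W_2$. On the other side, follow the lift of $\eta_0$, which ends in a component of the preimage of $K$ different from $K$. Then travel within that component, and leave it along a lift of a proper ray in $W_2\setminus\eta$ which meets $K$ only at its origin. This proves the claim. By Lemma \ref{lem-rich}, the first case now applies to $\eta'$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-unwind}]
Suppose that $K$ has a compact complementary region $W$, and pass to the cover dual to a non-separating curve in a handle of $W$. The preimage of $W$ is connected and non-compact, while the other compact regions lift homeomorphically. By Lemma \ref{lem-rich}, after finitely many such steps (1) holds, and it continues to hold in all further towers. So we may assume that (1) holds for $L$.

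Let $\hat L\to L$ be the cover corresponding to the image of $\pi_1(K)$, with its preferred copy of $K$. Each complementary region $\hat W$ of $K$ in $\hat L$ is non-compact, as one sees by lifting a ray. Moreover $H_1(\hat L,K;\BZ/2)=0$, and hence $H_1(\hat W,\D\hat W;\BZ/2)=0$. It follows that $\hat W$ is diffeomorphic to $\BS^1\times[0,\infty)$. We can thus attach annuli to $K$ to obtain a compact subsurface $K^+\subset\hat L$ containing the $R$-neighbourhood of $K$. Let $R'$ be such that $K^+$ lies in the $R'$-neighbourhood of $K$.

For each tower $L'\to L$ there is a covering map $q:\hat L\to L'$ which commutes with the projections to $L$ and is the identity on $K$. It suffices to find a tower for which $q$ is injective on $K^+$. Set
$$E(L')=q^{-1}(K)\setminus K .$$
This is a union of components of $E(L)$, and it can only shrink when the tower is extended. A path in $L'$ with endpoints in $K$ is essential exactly when its lift to $\hat L$ starting in $K$ ends in $E(L')$. The distance $\ell$ from $K$ to $E(L')$ is therefore the length of a shortest essential path. Uniqueness of lifts gives the following:
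\begin{itemize}
\item[$(*)$] If two paths in $\hat L$ start in $K$ and end at distinct points with the same image under $q$, then the projection of the first, followed by the reversed projection of the second, is essential.
\end{itemize}
In particular, $q$ is injective on $K^+$ as soon as $\ell>2R'$.

Suppose that $\ell\le2R'$ and let $\eta:[0,\ell]\to L'$ be a shortest essential path. It is a geodesic which meets $K$ only at its endpoints, where it is orthogonal to $\D K$. We claim that it is embedded. If not, $\eta(s)=\eta(t)$ for some $s<t$, and up to reversing $\eta$ we have $s+t\le\ell$. The lift of $\eta$ to $\hat L$ starting in $K$ is minimising, hence injective. By $(*)$, the path $\eta\vert_{[0,t]}$ followed by the reverse of $\eta\vert_{[0,s]}$ is essential. Its length is $s+t\le\ell$, so it is also shortest. This forces $\dot\eta(t)=-\dot\eta(s)$: for $s>0$ because a shortest path has no corner, and for $s=0$ by orthogonality. But then the velocity of the geodesic $\eta$ vanishes at time $(s+t)/2$, which is absurd.

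By Lemma \ref{lem-open} we can extend the tower so as to open $\eta$. This removes from $E(L')$ a component at distance at most $2R'$ from $K$. Since $E(L)$ has only finitely many such components, we reach $\ell>2R'$ after finitely many steps.
\end{proof}

\section{Construction of the leaves, given the inductive step}\label{sec-limit}

We first explain how open surfaces will be assembled. Let $K$ be a compact connected surface with non-empty boundary. Let $Q$ be a disc, an annulus, a handle or, if $P$ is non-orientable, a M\"obius band. Remove an open disc from the interior of $Q$, glue the new boundary curve to a boundary curve $b$ of $K$, and attach an annulus to each other boundary curve of $K$. We say that the resulting surface $K'\supset K$ is obtained from $K$ by a {\em move}. Up to diffeomorphisms which are the identity on $K$, it depends only on $b$ and $Q$. So there are finitely many moves on $K$.

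\begin{lem}\label{lem-exhaust}
Let $S$ be an open surface, orientable if $P$ is. Then $S$ is the union of compact subsurfaces $S_0\subset S_1\subset\dots$, where $S_0$ is a disc and $S_{n+1}$ is obtained from $S_n$ by a move.
\end{lem}

\begin{proof}
It is classical that $S$ has an exhaustion by compact connected subsurfaces whose complementary regions are non-compact and have connected boundary; see \cite[Chapter I]{AS} and \cite{Richards}. We may let it start with a disc. Each component of the region between two consecutive terms has exactly one inner boundary curve and at least one outer one. By the classification of compact surfaces, one passes from each term to the next by finitely many moves.
\end{proof}

Now let $M$ be a closed Riemannian 3-manifold with a foliation $\CF_0$. Fix a one-dimensional foliation $\CN$ transverse to $\CF_0$. All foliations considered below are close enough to $\CF_0$ to be transverse to $\CN$.

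A {\em box} for a foliation $\CF$ is an embedding $\phi:K\times I\to M$ which maps each $K\times\{t\}$ into a leaf of $\CF$ and each $\{x\}\times I$ into a leaf of $\CN$. Here $K$ is a compact connected surface with non-empty boundary and $I$ is a non-degenerate compact interval. The surfaces $\phi(K\times\{t\})$ are the {\em plaques} of the box. The box is {\em flanked} if, for each plaque, every complementary region of the plaque in its leaf contains a handle.

In order to treat Theorem \ref{everywhere} at the same time, we work inside an open set. A non-empty open saturated set $V\subset M$ is a {\em domain} for $\CF$ if every compact subset of $V$ lies in the interior of a compact 3-dimensional submanifold $N\subset V$ such that
\begin{equation}\label{eq-domain}
\begin{gathered}
\D N\text{ is transverse to }\CF,\text{ and}\\
\text{all leaves of }\CF\vert_{V\setminus\inte N}\text{ are closed half-planes.}
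\end{gathered}
\end{equation}
Every leaf in $V$ meets such an $N$. A domain remains a domain if $\CF$ is changed on a compact subset of it. For Theorems \ref{main} and \ref{general} one just takes $V=N=M$.

Having fixed $V$, we call $\CF$ {\em admissible} if $V$ is a domain for $\CF$, every leaf in $V$ is dense in $V$, and there is a box $P\times I\to V$.

\begin{lem}\label{lem-recur}
Let $V$ be a domain for $\CF$ in which every leaf is dense, and let $A$ be a box in $V$. If $Z$ is a compact subsurface of a leaf $L\subset V$, then every non-compact complementary region $W$ of $Z$ contains a plaque of $A$. In particular, the leaves in $V$ of an admissible foliation are rich.
\end{lem}

\begin{proof}
Take $N$ as in \eqref{eq-domain} with $Z\subset\inte N$. Either $W\subset N$, or $W$ contains one of the half-planes in \eqref{eq-domain}, together with its boundary line. In both cases $W\cap N$ contains points arbitrarily far from $Z$ in the metric of $L$. On the other hand, since $N$ is compact and all leaves in $V$ meet the interior of $A$, every point of $N$ is within bounded leafwise distance of a plaque of $A$. These plaques have bounded diameter, and the claim follows.
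\end{proof}

Here is the inductive step.

\begin{prop}\label{prop-step}
Let $\CF$ be admissible. For $i=1,\dots,m$, let $\phi_i:K_i\times I_i\to V$ be flanked boxes, not necessarily disjoint or distinct, and let $K_i'\supset K_i$ be obtained from $K_i$ by a move. There is a compact set $C\subset V$, contained in finitely many leaves of $\CF$, with the following property.

For every neighbourhood $O$ of $C$ there are an admissible foliation $\CF'$, as close to $\CF$ as we wish and equal to $\CF$ outside $O$, and flanked boxes $\phi_i':K_i'\times I_i'\to V$ for $\CF'$, such that:
\begin{enumerate}
\item $I_i'\subset I_i$, and $\phi_i'=\phi_i$ on $K_i\times I_i'$.
\item For all $t\in I_i'$, the image under $\phi_i'(\cdot,t)$ of any path in $K_i'$ from $K_i$ to $\D K_i'$ has length at least $1$.
\end{enumerate}
\end{prop}

We postpone the proof to section \ref{sec-step} and draw the consequence we are after.

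\begin{prop}\label{prop-limit}
If $\CF_0$ is admissible, then arbitrarily close to $\CF_0$ there is a foliation $\CF_\infty$ such that every open surface, orientable if $P$ is, is diffeomorphic to a leaf of $\CF_\infty$. If $V=M$, then $\CF_\infty$ can be taken to be minimal.
\end{prop}

\begin{proof}
We construct admissible foliations $\CF_n$, each with a finite family of flanked boxes. For $\CF_0$ take a single box in $V$ whose plaques are discs. It is flanked by Lemma \ref{lem-recur}. Given $\CF_n$, list each of its boxes $K\times I\to V$ once for every move on $K$, and apply Proposition \ref{prop-step} to this list. We obtain $\CF_{n+1}$ and its boxes. Thus every box has one child for each move.

Integrability being a closed condition, the space of foliations is completely metrisable. At stage $n$ we choose a closed ball $\CB_n$ around $\CF_n$, of radius at most $2^{-n}$ and contained in $\CB_{n-1}$, and we take $\CF_{n+1}$ in its interior. Then $\CF_n$ converges to a smooth foliation $\CF_\infty\in\bigcap\CB_n$. By choosing $\CB_n$ small we can impose on $\CF_\infty$, for each $n$, finitely many open conditions satisfied by $\CF_n$.

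If $V=M$, let $(U_n)$ be a basis of non-empty open sets of $M$. Every leaf of $\CF_n$ meets $U_n$, and this is an open condition because $M$ is compact. Imposing these conditions makes $\CF_\infty$ minimal.

Let now $S=\bigcup S_n$ be as in Lemma \ref{lem-exhaust}. Starting from the first box and passing each time to the child given by the move $S_n\subset S_{n+1}$, we get boxes
$$\phi_n:S_n\times I_n\to M\quad\text{for }\CF_n,$$
with $I_{n+1}\subset I_n$ and $\phi_{n+1}=\phi_n$ on $S_n\times I_{n+1}$. Pick $t\in\bigcap I_n$. The maps $\phi_n(\cdot,t)$ fit together to an injective immersion $\phi:S\to M$. Its restriction to $S_n$ is tangent to $\CF_k$ for all $k\ge n$, hence to $\CF_\infty$. So $\phi$ is an injective local diffeomorphism from $S$ to a leaf of $\CF_\infty$.

By (2) in Proposition \ref{prop-step}, the metric which $\phi$ induces on $S$ is complete. A local isometry from a complete surface to a connected one is surjective. Hence $\phi$ is a diffeomorphism onto the leaf.
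\end{proof}

\begin{proof}[Proof of part (1) of Theorem \ref{general}]
Take $V=M$ and $\CF_0=\CF$. By Reeb stability \cite{CC-book}, a compact connected subsurface with boundary of a leaf has trivial holonomy exactly when it is a plaque $\phi(K\times\{t\})$ of a box, with $t\in\inte I$. So $\CF$ is admissible when $P$ is a handle. If there is also a M\"obius band with trivial holonomy, then by Lemma \ref{lem-recur} its leaf contains a handle with trivial holonomy which is disjoint from it. Joining the two by a band, we see that $\CF$ is admissible for the non-orientable $P$. Now apply Proposition \ref{prop-limit}.
\end{proof}

\section{Shearing a foliation in a box}\label{sec-shear}

Let $Z\times[-1,1]$ be a box for $\CF$, with vertical coordinate $s$. Let $\omega$ be a closed 1-form with compact support in $\inte Z$, and let $\beta:\BR\to[0,1]$ be a smooth function which is positive exactly on $(-1,1)$ and equal to $1$ on $[-\frac12,\frac12]$. For $\epsilon>0$ consider
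\begin{equation}\label{eq-shear}
\alpha=ds-\epsilon\beta(s)\,\omega .
\end{equation}
Since $d\alpha=-\epsilon\beta'(s)\,ds\wedge\omega$, we have $\alpha\wedge d\alpha=0$. So $\ker\alpha$ inside the box and $\CF$ outside of it define a smooth foliation, the {\em shear} of $\CF$ by $\epsilon\omega$. It converges to $\CF$ when $\epsilon\to0$.

We will use two kinds of forms. A closed 1-form is {\em dual} to a two-sided simple closed curve $c$ if it is supported in a thin annulus around $c$ and its periods are the intersection numbers with $c$. Shearing by such forms is the perturbation used in \cite[Section 5]{MS}. It allows us to place any compact part of a tower in a leaf.

\begin{lem}\label{lem-realise}
Let $L$ be a non-compact leaf of $\CF$ without holonomy, $p:L^*\to L$ a tower over $(L,K)$, and $Z^*\subset L^*$ a compact connected subsurface containing $K$. There is a compact subsurface $Z\subset L$ such that, for every open neighbourhood $O$ of $Z$ in $M$, there are a foliation $\CF^*$ and an embedding $\iota:Z^*\to O$ with the following properties:
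\begin{itemize}
\item[(a)] $\CF^*$ agrees with $\CF$ outside a compact subset of $O\setminus K$.
\item[(b)] $\iota(Z^*)$ lies in a leaf of $\CF^*$ and has trivial holonomy, and $\iota\vert_K$ is the inclusion of $K\subset L$.
\item[(c)] $\CF^*$ is as close to $\CF$, and $\iota$ is as $C^1$-close to $p\vert_{Z^*}$, as we wish.
\end{itemize}
\end{lem}

\begin{proof}
Write the tower as $L^*=L_r\to\dots\to L_0=L$, where $p_k:L_k\to L_{k-1}$ is dual to the curve $c_k$. Set $Z_r=Z^*$. Going down the tower, choose compact connected subsurfaces $Z_{k-1}\subset L_{k-1}$ containing $p_k(Z_k)\cup c_k$ in their interior. Put $Z=Z_0$.

Going up again, we construct foliations $\CG_k$ and embeddings $\iota_k:Z_k\to O$ into leaves of $\CG_k$, with trivial holonomy. We start with $\CG_0=\CF$ and with the inclusion $\iota_0$. Given $\iota_{k-1}$, extend it to a box $Z_{k-1}\times[-1,1]$ for $\CG_{k-1}$ which is contained in $O$ and has $\iota_{k-1}$ as its plaque at height $0$. Let $\omega$ be dual to $c_k$, with support in $\inte Z_{k-1}\setminus K$, and let $\CG_k$ be the shear of $\CG_{k-1}$ by $\epsilon\omega$.

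The form $p_k^*\omega$ has a primitive $u:L_k\to\BR$ which vanishes on $K$, and a generator of the deck group adds $1$ to $u$. For small $\epsilon$, the formula
$$\iota_k(z)=(p_k(z),\epsilon u(z))$$
therefore defines an embedding of $Z_k$ into $Z_{k-1}\times(-\frac12,\frac12)$ which agrees with $\iota_{k-1}$ on $K$. By \eqref{eq-shear}, this embedding and all its small vertical translates are tangent to $\CG_k$. So its image lies in a leaf and has trivial holonomy. As $\epsilon\to0$ we have $\CG_k\to\CG_{k-1}$ and $\iota_k\to\iota_{k-1}\circ p_k$. Choosing $\epsilon$ small enough at each step, $\CF^*=\CG_r$ and $\iota=\iota_r$ are as required.
\end{proof}

Forms with a dense group of periods make the leaves dense instead.

\begin{lem}\label{lem-minimal}
Let $V$ be a domain for $\CF$, and let $B=P\times[-1,1]$ be a box in $V$ whose interior meets every leaf in $V$. Arbitrarily close to $\CF$ there is a foliation which agrees with $\CF$ outside $B$ and whose leaves in $V$ are all dense in $V$.
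\end{lem}

\begin{proof}
Let $\omega_1,\omega_2$ be dual to two curves in a handle of $P$ which meet exactly once, and shear $\CF$ in $B$ by $\epsilon\omega$, where $\omega=\omega_1+\sqrt2\,\omega_2$. The coordinate $\sigma=\int_0^s ds/\beta(s)$ identifies $\inte B$ with $\inte P\times\BR$, and there the new foliation is given by $d\sigma=\epsilon\omega$. The periods of $\omega$ are dense in $\BR$, so every leaf which meets $\inte B$ is dense in $\inte B$.

Take $N$ as in \eqref{eq-domain} with $B\subset\inte N$. As $N$ is compact, for small $\epsilon$ every new leaf through $N$ still meets $\inte B$. These are all the new leaves in $V$. The closure of any one of them is saturated and contains $\inte B$, and hence contains $V$.
\end{proof}

\section{Proof of the inductive step}\label{sec-step}

We now prove Proposition \ref{prop-step}. The leaves without holonomy meet every transversal in a residual set \cite{EMT}, while a single leaf meets it in a countable set. So we can choose $t_i\in\inte I_i$ such that the leaves $L_i$ containing the plaques $\phi_i(K_i\times\{t_i\})$ are pairwise distinct and have no holonomy. We identify $K_i$ with this plaque.

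The leaf $L_i$ is complete, and it is rich by Lemma \ref{lem-recur}. Since $\phi_i$ is flanked, we can apply Proposition \ref{prop-unwind} with $R=2$. We get a tower $p_i:L_i^*\to L_i$ over $(L_i,K_i)$ and a subsurface $K_i^+\subset L_i^*$, whose complementary regions are non-compact.

Next we perform the move inside $L_i^*$. Suppose that it is given by the boundary curve $b$ and the surface $Q$. Let $b^+$ be the boundary curve of $K_i^+$ parallel to $b$, and let $W$ be the adjacent complementary region. By richness, $\inte W$ contains a copy of $Q$ with connected complement in $W$. (If $Q$ is an annulus, take a neighbourhood of a non-separating curve in a handle.) Join $Q$ to $b^+$ by an arc in $W$. We can identify $K_i'$ with a regular neighbourhood of the union of $K_i^+$, $Q$ and the arc, by a diffeomorphism which is the identity on $K_i$. Then:
\begin{equation}\label{eq-length}
\text{every path in }L_i^*\text{ from }K_i\text{ to }\D K_i'\text{ has length at least }2.
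\end{equation}
The arc joins two different boundary curves of $W\setminus\inte Q$, so it does not disconnect this surface. It follows that the complementary regions of $K_i'$ are still non-compact. In each of them choose a compact connected subsurface which contains a collar of its boundary and a handle. Let $Z_i^*$ be the union of $K_i'$ with these subsurfaces.

Lemma \ref{lem-realise}, applied to $Z_i^*$, gives a compact subsurface $Z_i\subset L_i$. As $\CF$ is admissible, it has a box $P\times I\to V$. Choose two distinct plaques $P_A,P_B$ of this box, at interior points of $I$, which lie in none of the leaves $L_i$. We set
$$C=Z_1\cup\dots\cup Z_m\cup P_B .$$

Let $O$ be a neighbourhood of $C$. The compact sets $Z_1,\dots,Z_m,P_A,P_B$ are pairwise disjoint. We can therefore find open neighbourhoods $O_i\subset O$ of the $Z_i$, relatively compact in $V$, and thin boxes $A\supset P_A$ and $B\supset P_B$ with $B\subset O$, such that $O_1,\dots,O_m,A,B$ are pairwise disjoint.

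Perturb $\CF$ in each $O_i$ as in Lemma \ref{lem-realise}, obtaining embeddings $\iota_i:Z_i^*\to O_i$. We take the perturbations so small that two conditions hold. First, $\iota_i$ multiplies lengths by at least $\frac23$, which is possible because $p_i$ is a local isometry. Second, every leaf in $V$ still meets $\inte B$. To see that this is possible, take $N$ as in \eqref{eq-domain} with all the $\overline{O_i}$ in its interior, and use that $N$ is compact and that the leaves of $\CF$ in $V$ are dense in $V$.

The box $B$ has not been touched, so we can now perturb inside $B$ using Lemma \ref{lem-minimal}. Let $\CF'$ be the result. It is as close to $\CF$ as we wish, and it agrees with $\CF$ outside a compact subset of $O\cap V$. Its leaves in $V$ are dense in $V$, and $A$ is still a box. So $\CF'$ is admissible.

It remains to define the new boxes. The surface $\iota_i(Z_i^*)$ is disjoint from $B$, so it lies in a leaf of $\CF'$ and has trivial holonomy. Fix $x_i\in K_i$. For $t$ near $t_i$, let $\psi_i(\cdot,t)$ be the lift of $\iota_i$, along $\CN$, to the leaf of $\CF'$ through $\phi_i(x_i,t)$. For a small interval $I_i'\subset I_i$ around $t_i$, this defines a box
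$$\psi_i:Z_i^*\times I_i'\to V .$$
Let $\phi_i'$ be its restriction to $K_i'\times I_i'$. Each component of $Z_i^*\setminus\inte K_i'$ contains a handle, and so $\phi_i'$ is flanked.

The foliations $\CF$ and $\CF'$ agree near $\phi_i(K_i\times\{t_i\})$, and $\iota_i=\phi_i(\cdot,t_i)$ on $K_i$. If $I_i'$ is small enough, uniqueness of lifts gives $\phi_i'=\phi_i$ on $K_i\times I_i'$, which is (1). By \eqref{eq-length}, the paths in (2) have length at least $\frac43$ for $t=t_i$. Shrinking $I_i'$ once more, we get (2) for all $t\in I_i'$. This proves Proposition \ref{prop-step}.\qed

\section{End of the proofs}\label{sec-end}

For Theorems \ref{main} and \ref{everywhere}, all that is missing is an admissible foliation to start from. In both proofs $P$ is a handle.

\begin{proof}[Proof of Theorem \ref{main}]
By part (1) of Theorem \ref{general}, it suffices to approximate the fibration by minimal foliations which have a handle with trivial holonomy. Write $M$ as the quotient of $\Sigma\times\BR$ by $\tau(x,t)=(\varphi(x),t+1)$.

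The graph whose vertices are the isotopy classes of non-separating curves in $\Sigma$, with edges given by disjointness, is connected \cite[Theorem 4.4]{FM}. After changing $\varphi$ by an isotopy, we can thus find $k\ge1$ and non-separating curves $c_0,\dots,c_k=\varphi(c_0)$ such that consecutive ones are disjoint. We may also assume that no union $c_j\cup c_{j+1}$ separates $\Sigma$. Indeed, if it does, then one of the two pieces has positive genus, and we insert in the sequence a curve which does not separate that piece.

Extend the sequence by $c_{j+k}=\varphi(c_j)$. Choose forms $\omega_j$ dual to $c_j$ such that $\varphi^*\omega_{j+k}=\omega_j$ and consecutive forms have disjoint supports. Let $\chi\ge0$ be a smooth function which is positive exactly on $(-\frac23,\frac23)$, and put
$$\Omega_t=\sum_{j\in\BZ}\chi(kt-j)\,\omega_j .$$
For each $t$, either one term or two consecutive terms are non-zero. Since $[\omega_j]$ and $[\omega_{j+1}]$ are linearly independent, $[\Omega_t]\neq0$ in $H^1(\Sigma;\BR)$ for all $t$. The form $dt-\epsilon\Omega_t$ is $\tau$-invariant. Near any point at most one term of the sum is present, so the form is integrable by the computation following \eqref{eq-shear}. It defines a foliation $\CF_\epsilon$ of $M$, which tends to the fibration as $\epsilon\to0$.

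Choose a handle $P\subset\Sigma$ disjoint from the support of $\omega_0$, and disjoint compact intervals $J_A,J_B\subset(-\frac1{3k},\frac1{3k})$. Then $A=P\times J_A$ and $B=P\times J_B$ are boxes for $\CF_\epsilon$. We claim that for small $\epsilon$ every leaf meets $\inte B$.

Fix $x_0\in\inte P$ and a finite symmetric set of loops $\gamma$ generating $\pi_1(\Sigma,x_0)$. In $\Sigma\times\BR$, the holonomy along $\gamma$ is
$$t\mapsto t+\epsilon\int_\gamma\Omega_t+O(\epsilon^2),$$
uniformly for $t\in[-3,1]$. So there are constants $0<a<b$ such that, for small $\epsilon$, each $t\in[-3,1]$ is moved upwards by one of these maps by an amount between $a\epsilon$ and $b\epsilon$. Every leaf of $\CF_\epsilon$ has a lift which meets $\Sigma\times[-2,-1]$, and hence, for small $\epsilon$, meets $\{x_0\}\times[-3,-\frac12]$. Climbing from there, it meets $\{x_0\}\times\inte J_B$ provided that $b\epsilon$ is less than the length of $J_B$. This proves the claim.

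Lemma \ref{lem-minimal} now gives a minimal foliation arbitrarily close to $\CF_\epsilon$ for which $A$ is still a box.
\end{proof}

\begin{proof}[Proof of Theorem \ref{everywhere}]
The manifold $M$ has a smooth foliation \cite{Thurston}, and this foliation has a closed transversal. Running twice through the transversal and perturbing it if necessary, we find a solid torus $D^2\times\BS^1\subset M$ foliated by the discs $d\theta=0$, where $\theta\in\BS^1=\BR/\BZ$. We modify the foliation there by the classical process of turbulisation.

Let $\Pi\subset\inte D^2$ be a pair of pants, written as $\Pi=\{r\ge0\}$ for a smooth function $r$ on $D^2$ with $0$ as a regular value. Let $\omega$ be a closed 1-form on $\Pi$ whose periods $a,b$ around the two holes are such that $1,a,b$ are rationally independent. Put $\alpha=d\theta-\omega$ on $\Pi\times\BS^1$ and $\alpha=d\theta$ elsewhere. Let $\lambda:\BR\to[0,1]$ be smooth, equal to $1$ outside a small neighbourhood of $0$, and vanishing only at $0$, where it is infinitely flat. The form
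$$(1-\lambda(r))\,dr+\lambda(r)\,\alpha$$
is smooth and nowhere zero, and it equals $d\theta$ near $\D D^2\times\BS^1$. Where $r\neq0$ it is a multiple of the closed form $\alpha+dg(r)$, with $g'=(1-\lambda)/\lambda$. It therefore defines a foliation $\CF_0$ of $M$, for which $V=\inte\Pi\times\BS^1$ is saturated.

The change of coordinates $\theta\mapsto\theta+g(r)$ identifies $\CF_0\vert_V$ with the foliation $d\theta=\omega$. Its leaves are dense in $V$, have no holonomy, and are copies of the maximal abelian cover of $\inte\Pi$. The periods of $\omega$ along all three boundary curves are irrational. So over a collar of $\D\Pi$ the leaves are half-planes, and $V$ is a domain.

Finally, the leaves contain handles. To see this, draw a spine of $\Pi$ as a planar theta graph, with a left, a middle and a right edge. Its maximal abelian cover is the hexagonal lattice. Consider the two hexagons which share a given lift of the middle edge. One of them enters this edge from the left and leaves it to the right, and the other does the opposite. They therefore have intersection number $\pm1$ in the leaf.

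We have shown that $\CF_0$ is admissible, and Proposition \ref{prop-limit} concludes the proof.
\end{proof}

We come to harmonic measures; see \cite{Garnett} and \cite[Volume II, Chapter 2]{CC-book}. A probability measure $\mu$ on $M$ is {\em harmonic} for $\CF$ if $\int\Delta_\CF f\,d\mu=0$ for all smooth $f$, where $\Delta_\CF$ is the leafwise Laplacian. Equivalently, in foliation charts $\mu$ disintegrates into measures on the plaques whose densities are positive harmonic functions. Hence the support of $\mu$ is saturated, and the normalised restriction of $\mu$ to a saturated Borel set of positive measure is harmonic. Moreover, every non-compact leaf has measure zero. Otherwise it would carry an integrable positive harmonic function, which would tend to $0$ at infinity by Harnack's inequality and bounded geometry, contradicting the maximum principle.

\begin{proof}[End of the proof of Theorem \ref{general}]
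It remains to arrange (2). For $U\subset M$ open and $\delta>0$, say that a foliation is {\em $(U,\delta)$-charged} if $\mu(U)>\delta$ for each of its harmonic measures. This is an open condition on the foliation. Indeed, $\mu\mapsto\mu(U)$ is lower semicontinuous, and weak limits of harmonic measures of converging foliations are harmonic for the limit.

Fix a box $P\times[-1,1]$ for $\CF_0=\CF$, and for $T\subset(-1,1)$ write $U(T)=\inte P\times T$. Set $T_0=(-1,1)$. By minimality all harmonic measures of $\CF_0$ have full support. They form a compact set, so $\CF_0$ is $(U(T_0),\delta)$-charged for some $\delta>0$. We now run the proof of Proposition \ref{prop-limit}, choosing along the way open sets $T_n$ with $\overline{T_{n+1}}\subset T_n$ such that
$$\CF_n=\CF_0\text{ on }P\times T_n,\quad\text{and}\quad\CF_n\text{ is }(U(T_n),\delta)\text{-charged}.$$

Suppose that we have $\CF_n$ and $T_n$, and let $C$ be the compact set provided at this stage by Proposition \ref{prop-step}. Let $T'\subset T_n$ be the open set of those $t$ for which $P\times\{t\}$ misses $C$. The plaques we have discarded lie in finitely many leaves of $\CF_n$, all non-compact. So $\CF_n$ is $(U(T'),\delta)$-charged. By compactness of the set of harmonic measures, it is also $(U(T_{n+1}),\delta)$-charged for some open $T_{n+1}$ with closure in $T'$. Apply Proposition \ref{prop-step} with $O=M\setminus(P\times\overline{T_{n+1}})$, taking $\CF_{n+1}$ so close to $\CF_n$ that it is still $(U(T_{n+1}),\delta)$-charged.

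By the choice of the balls $\CB_n$ we can ensure that $\CF_\infty$ is $(U(T_n),\delta)$-charged for all $n$. Let $T_\infty=\bigcap T_n$. The handles $P\times\{t\}$ with $t\in T_\infty$ lie in leaves of $\CF_\infty$, and their union has measure at least $\delta$ for every harmonic measure of $\CF_\infty$. Let $X$ be the saturation of this union. If $\mu(X)<1$ for some harmonic $\mu$, then the normalised restriction of $\mu$ to $M\setminus X$ would be a harmonic measure giving the union measure zero. Hence $\mu(X)=1$, as we wanted to show.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Agol}
I. Agol, {\em The virtual Haken conjecture}, with an appendix by I. Agol, D. Groves and J. Manning, Doc. Math. 18 (2013), 1045--1087.

\bibitem{AS}
L. Ahlfors and L. Sario, {\em Riemann surfaces}, Princeton University Press, 1960.

\bibitem{ABMP}
S. Alvarez, J. Brum, M. Mart\'inez and R. Potrie, {\em Topology of leaves for minimal laminations by hyperbolic surfaces}, with an appendix by the authors and M. Wolff, J. Topol. 15 (2022).

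\bibitem{Blanc}
E. Blanc, {\em Propri\'et\'es g\'en\'eriques des laminations}, PhD thesis, Universit\'e Lyon 1, 2001.

\bibitem{CC-book}
A. Candel and L. Conlon, {\em Foliations I, II}, Graduate Studies in Mathematics 23 and 60, American Mathematical Society, 2000 and 2003.

\bibitem{CC87}
J. Cantwell and L. Conlon, {\em Every surface is a leaf}, Topology 26 (1987), 265--285.

\bibitem{CC98}
J. Cantwell and L. Conlon, {\em Generic leaves}, Comment. Math. Helv. 73 (1998), 306--336.

\bibitem{EMT}
D. B. A. Epstein, K. Millett and D. Tischler, {\em Leaves without holonomy}, J. London Math. Soc. (2) 16 (1977), 548--552.

\bibitem{FM}
B. Farb and D. Margalit, {\em A primer on mapping class groups}, Princeton University Press, 2012.

\bibitem{Garnett}
L. Garnett, {\em Foliations, the ergodic theorem and Brownian motion}, J. Funct. Anal. 51 (1983), 285--311.

\bibitem{Ghys}
\'E. Ghys, {\em Topologie des feuilles g\'en\'eriques}, Ann. of Math. (2) 141 (1995), 387--422.

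\bibitem{GM}
P. Gusm\~ao and C. Meni\~no Cot\'on, {\em Every noncompact surface is a leaf of a minimal foliation}, Rev. Mat. Iberoam. 40 (2024).

\bibitem{MS}
L. Marquis and J. Souto, {\em Surface groups of diffeomorphisms of the interval}, arXiv:1701.09019.

\bibitem{Novikov}
S. P. Novikov, {\em The topology of foliations}, Trudy Moskov. Mat. Obshch. 14 (1965), 248--278.

\bibitem{Richards}
I. Richards, {\em On the classification of noncompact surfaces}, Trans. Amer. Math. Soc. 106 (1963), 259--269.

\bibitem{Sondow}
J. Sondow, {\em When is a manifold a leaf of some foliation?}, Bull. Amer. Math. Soc. 81 (1975), 622--624.

\bibitem{Thurston}
W. Thurston, {\em Existence of codimension-one foliations}, Ann. of Math. (2) 104 (1976), 249--268.

\end{thebibliography}

\end{document}
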